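\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Reflected SDEs on non-smooth time-dependent domains]{A short proof of
existence and uniqueness for obliquely reflected SDEs on non-smooth
time-dependent domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give a short, self-contained proof of a theorem of
Lundstr\"om and \"Onskog: a stochastic differential equation with Lipschitz
coefficients and smooth oblique reflection has a unique strong solution in a
bounded time-dependent domain satisfying an exterior cone condition. The proof
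uses neither test functions nor the Skorohod problem. It rests on one
inequality for the distance to the domain and one integration by parts. These
give a stability estimate, from which both uniqueness and the convergence of
the penalty method follow. The domain is only required to be continuous in
time.

\vspace{0.2cm}

\noindent 2020 \textit{Mathematics Subject Classification.} 60H10, 60J55, 60J60.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In this article we give a short proof that a stochastic differential equation
(SDE), reflected along a smooth oblique vector field at the boundary of a
non-smooth moving domain, has exactly one strong solution. This is the main SDE
theorem of Lundstr\"om and \"Onskog \cite[Section 2.2]{LO}. We obtain it in
full, and under a weaker assumption on the motion of the domain: continuity in
time replaces $\mathcal{W}^{1,p}$ regularity. The results of \cite{LO} on
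partial differential equations are separate statements and are not considered
here.

For fixed domains, strong solutions were constructed by Tanaka \cite{Tanaka} in
the convex case, and by Lions and Sznitman \cite{LS} and Saisho \cite{Saisho}
under an exterior sphere condition. Dupuis and Ishii \cite[Case 1]{DI93} showed
that an exterior cone suffices when the direction of reflection is of class
$\mathcal{C}^{2}$. Their main tool is a family of test functions from their work
on viscosity solutions \cite{DI90}.

For moving domains, the smooth case was studied by Burdzy, Chen and Sylvester
\cite{BCS} and by Costantini, Gobet and El Karoui \cite{CGK}. Nystr\"om and
\"Onskog \cite{NO} obtained weak solutions in non-smooth domains with exterior
spheres. The proof in \cite{LO} extends the method of \cite{DI93}. It constructs
three kinds of test functions, solves the Skorohod problem for smooth paths, and
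passes to continuous paths by compactness. It then runs a Picard iteration, with
a further approximation to secure adaptedness. The proofs known to us under a
mere cone condition all depend on such test functions, and so does the later
work of Yang and Zhang \cite{YZ} on singular drifts.

Our approach is more direct. Let $X,X'$ be two solutions, let $L,L'$ be their
boundary local times, and let $\gamma$ be the direction of reflection. The
obstacle to a Gronwall argument is the term $\gamma(t,X_t)\,d(L-L')_t$ in the
equation for $X-X'$, because the total variation of $L-L'$ need not be small
when $L$ and $L'$ are close. We remove this term by working with
\[
Z_t=X_t-X'_t-(L_t-L'_t)\,\gamma(t,X_t).
\]
Since $\gamma(t,X_t)$ is a semimartingale, integration by parts shows that every
coefficient of $dZ$ is bounded by a multiple of $|X-X'|+|L-L'|$. Conversely,
when $|L-L'|$ reaches a new maximum, one solution is on the boundary and the
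other must avoid the exterior cone at that point. This bounds $|L-L'|$ by a
multiple of $|Z|$, and Gronwall's inequality applies. The estimate tolerates
processes that leave the domain slightly, so it also shows that the solutions of
the penalized SDE converge.

Several ingredients have a history. Looking at the time of a new maximum is the
classical way to compare solutions of the one-dimensional reflection problem.
The process $Z$ may be viewed as a first-order substitute for a change of
variables that straightens the reflection, as used by Anderson and Orey
\cite{AO} in smooth domains. Lemma \ref{cone} is an integrated form of the
gradient inequality in \cite[Lemma 4.1]{DI93}. The penalty term is, up to a
truncation, the one applied to smooth deterministic paths in \cite{DI93,LO}.
Penalizing the SDE itself is also an established method; see Menaldi
\cite{Menaldi} for convex domains, Sarantsev \cite{Sarantsev} for oblique
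reflection in smooth domains, and Ren and Wu \cite{RW}, who prove a Cauchy
property for normal reflection in Saisho's domains. The time change in the
Gronwall argument is a standard device. We have not found the estimate through
$Z$ in the literature. No result on reflected equations is assumed below.

The article has four further sections. Section \ref{prelim} contains the
assumptions and the theorem. In Section \ref{distance} we turn the cone
condition into an inequality for the distance function, and in Section
\ref{penalty} we use it to bound the solutions of the penalized equation.
Section \ref{SDE} contains the stability estimate and the proof of the theorem.

\section{Preliminaries and statement of the main result}\label{prelim}

Fix integers $n,m\geq1$, a time $T>0$ and a bounded open set
$\Omega'\subset\R^{n+1}$. The time-dependent domain is
$\Omega=\Omega'\cap([0,T]\times\R^n)$, and we assume that its sections
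$\Omega_t=\{x:(t,x)\in\Omega\}$, $t\in[0,T]$, are nonempty. We write
$\overline{\Omega}_t$ and $\partial\Omega_t$ for the closure and the boundary of
$\Omega_t$ in $\R^n$, and $B(a,r)$ for the closed ball with centre $a$ and
radius $r$. The distance
\[
d(t,x)=\inf_{y\in\Omega_t}|x-y|
\]
is $1$-Lipschitz in $x$ and vanishes exactly when $x\in\overline{\Omega}_t$. We
use the convention $\inf\emptyset=\infty$.

\subsection{Assumptions on the domain and the reflection}

The direction of reflection is a vector field
\begin{equation}\label{gamma}
\gamma\in\mathcal{C}_b^{1,2}\bigl(\R^{n+1},B(0,1)\bigr),\qquad
|\gamma(t,x)|=1\quad\text{for }t\in[0,T],\ x\in\partial\Omega_t .
\end{equation}
Here $\mathcal{C}_b^{1,2}$ means that one derivative in time and two in space
exist and are continuous and bounded. We require, for some $\rho\in(0,1)$, the
exterior cone condition
\begin{equation}\label{ext}
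B\bigl(x-\zeta\gamma(t,x),\zeta\rho\bigr)\cap\Omega_t=\emptyset
\quad\text{for }t\in[0,T],\ x\in\partial\Omega_t,\ 0\leq\zeta\leq\rho .
\end{equation}
On the motion of the domain we assume only that
\begin{equation}\label{time}
\ell(h):=\sup\bigl\{|d(t,x)-d(s,x)|:x\in\R^n,\ |t-s|\leq h\bigr\}\to0
\quad\text{as }h\to0 .
\end{equation}

\begin{remark}
Conditions \eqref{gamma} and \eqref{ext} are among the hypotheses of \cite{LO}.
Instead of \eqref{time}, it is assumed there that
$d(\cdot,x)\in\mathcal{W}^{1,p}([0,T])$, uniformly in $x$, for some $p>1$. As
noted in \cite[Section 2.1]{LO}, this gives $\ell(h)\leq Ch^{1-1/p}$, and hence
\eqref{time}. Theorem \ref{main} below therefore contains the theorem of
\cite{LO}. The connectedness assumptions made there are not needed.
\end{remark}

\subsection{Statement of the main result}

Let $W$ be an $m$-dimensional Wiener process with respect to a filtration
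satisfying the usual conditions. Let $b:[0,T]\times\R^n\to\R^n$ and
$\sigma:[0,T]\times\R^n\to\R^{n\times m}$ be continuous, and suppose that for
some constant $K_0$ and all $t,x,y$,
\begin{equation}\label{lip}
|b(t,x)-b(t,y)|+|\sigma(t,x)-\sigma(t,y)|\leq K_0|x-y| .
\end{equation}

\begin{definition}\label{strong}
A \emph{strong solution} starting at $x_0\in\overline{\Omega}_0$ is a continuous
adapted process $X$ such that, almost surely, for all $t\in[0,T]$,
\[
X_t=x_0+\int_0^tb(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dW_s+\Lambda_t,
\qquad X_t\in\overline{\Omega}_t,
\]
where $\Lambda$ has finite total variation $|\Lambda|$ and
\[
|\Lambda|_t=\int_0^tI_{\{X_s\in\partial\Omega_s\}}\,d|\Lambda|_s,\qquad
\Lambda_t=\int_0^t\gamma(s,X_s)\,d|\Lambda|_s .
\]
\end{definition}

\begin{theorem}\label{main}
Assume \eqref{gamma}--\eqref{lip}. For every $x_0\in\overline{\Omega}_0$ there
is a strong solution starting at $x_0$, and any two such solutions are
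indistinguishable.
\end{theorem}

The proof has three steps. Lemma \ref{cone} is the geometric inequality. Lemmas
\ref{pathwise} and \ref{tight} show that the penalized processes stay close to
the domain and that the total push they receive is bounded in probability. Lemma
\ref{stability} shows that any two processes with these properties are close to
each other. From stochastic calculus we use It\^o's formula, the inequalities of
Doob and of Burkholder, Davis and Gundy, and the strong solvability of ordinary
SDEs whose coefficients are bounded, continuous and uniformly Lipschitz in
space; see \cite{KS}.

\subsection{Conventions for the proof}

Every strong solution stays in a fixed closed ball containing all the sections.
Composing $b(t,\cdot)$ and $\sigma(t,\cdot)$ with the projection onto this ball
preserves \eqref{lip} and does not change the set of strong solutions. We may
therefore assume that \emph{$b$ and $\sigma$ are bounded}. We fix $x_0$, choose
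$K\geq1$ such that
\[
|\gamma(t,x)-\gamma(s,y)|\leq K\bigl(|t-s|+|x-y|\bigr),
\qquad\text{and put}\qquad \delta=\frac{\rho}{6K}.
\]
The letter $C$ denotes constants that depend only on $n$, $m$, $T$, $\rho$,
$\gamma$, $b$ and $\sigma$.

It is convenient to treat solutions and their approximations together. We call a
pair $(X,L)$ of continuous adapted processes \emph{admissible} if $L$ is
real-valued and nondecreasing, $L_0=0$, and
\begin{gather}
X_t=x_0+\int_0^tb(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dW_s
+\int_0^t\gamma(s,X_s)\,dL_s,\label{adm1}\\
\int_0^TI_{\{X_s\in\Omega_s\}}\,dL_s=0 .\label{adm2}
\end{gather}
Such an $X$ may leave the domain. If $X$ is a strong solution, then
$(X,|\Lambda|)$ is admissible and $d(t,X_t)\equiv0$. Conversely, let $(X,L)$ be
admissible with $d(t,X_t)\equiv0$. Then $dL$ is carried by
$\{s:X_s\in\partial\Omega_s\}$, where $|\gamma(s,X_s)|=1$. So the last integral
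in \eqref{adm1} has total variation $L$, and $X$ is a strong solution.

Since $\Omega'$ is open, the set $\{s:X_s\in\Omega_s\}$ is open in $[0,T]$.
Hence \eqref{adm2} implies, for $t>0$, that
\begin{equation}\label{increase}
\text{if $L_s<L_t$ for all $s<t$, then $X_t\notin\Omega_t$.}
\end{equation}

\section{An inequality for the distance function}\label{distance}

The next lemma says that, near the domain and outside it, a step in the
direction $-\gamma$ increases the distance to the domain at a definite rate. It
is the only place where \eqref{ext} is used.

\begin{lemma}\label{cone}
Let $t\in[0,T]$, $x\notin\Omega_t$, $d(t,x)\leq\delta$ and $0\leq r\leq\delta$.
Then, for every $y\in\R^n$,
\begin{equation}\label{key}
d(t,x)+\frac{\rho}{2}\,r\leq d(t,y)+|y-x+r\gamma(t,x)| .
\end{equation}
\end{lemma}

\begin{proof}
The case $r=0$ is clear, so let $r>0$. By the triangle inequality and the
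definition of $d(t,y)$, it suffices to treat $y\in\Omega_t$. If \eqref{key}
fails for such a $y$, then the vector $x-r\gamma(t,x)-y$ has length less than
$d(t,x)+\rho r/2$. We can therefore write it as $e+rw$, where $|w|\leq\rho/2$
and either $e=0$ or $|e|<d(t,x)$. In both cases $x-e\notin\Omega_t$.

Put $v=\gamma(t,x)+w$, so that $y+rv=x-e$. The segment from $y$ to $x-e$ starts
in $\Omega_t$ and ends outside it, so it contains a point
$z=y+\zeta v\in\partial\Omega_t$ with $0\leq\zeta\leq r\leq\rho$. Since
$|z-x|\leq|e|+r|v|\leq3\delta$, we have
\[
|v-\gamma(t,z)|\leq\rho/2+3K\delta=\rho .
\]
Thus $y=z-\zeta v$ belongs to $B(z-\zeta\gamma(t,z),\zeta\rho)$, which
contradicts \eqref{ext}.
\end{proof}

\section{The penalized equation}\label{penalty}

For $\eps>0$, let $(X^\eps,L^\eps)$ solve \eqref{adm1} with
\begin{equation}\label{pen}
L^\eps_t=\frac1\eps\int_0^t\bigl(d(s,X^\eps_s)\wedge1\bigr)\,ds .
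\end{equation}
This is an ordinary SDE with drift $b+\eps^{-1}(d\wedge1)\gamma$. Its
coefficients are bounded, continuous and uniformly Lipschitz in space, so it has
a strong solution, and $(X^\eps,L^\eps)$ is admissible. Define
\[
\psi^\eps_t=\int_0^tb(s,X^\eps_s)\,ds+\int_0^t\sigma(s,X^\eps_s)\,dW_s,\qquad
\omega_\eps(h)=\sup_{|t-s|\leq h}|\psi^\eps_t-\psi^\eps_s| .
\]
We first bound $(X^\eps,L^\eps)$ path by path.

\begin{lemma}\label{pathwise}
Let $0<\eta\leq\rho\delta/6$, $h>0$ and $0<\eps\leq h\eta/(2\delta)$. On the
event
\begin{equation}\label{good}
h+\ell(h)+2\omega_\eps(h)\leq\eta/2,
\end{equation}
we have $\sup_{t\leq T}d(t,X^\eps_t)<\eta$ and $L^\eps_T\leq\delta(1+T/h)$.
\end{lemma}

\begin{proof}
We omit $\eps$ from the notation, write $\omega=\omega_\eps(h)$ and
$g_t=d(t,X_t)$, and let $\tau=T\wedge\inf\{t:g_t\geq\eta\}$. Since $g$ is
continuous and $g_0=0$, we have $g\leq\eta\leq\delta$ on $[0,\tau]$. Consider
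times $0\leq s\leq t\leq\tau$ with $t-s\leq h$, and put $r=L_t-L_s$. We claim
that
\begin{equation}\label{step}
g_t+\frac\rho3\,r\leq g_s+\frac\eta2
\qquad\text{if $X_t\notin\Omega_t$ and $r\leq\delta$.}
\end{equation}
Indeed, $|X_t-X_u|\leq\omega+\delta$ for $u\in[s,t]$. Using
$Kr\leq K\delta=\rho/6\leq1$, we get
\begin{align*}
|X_s-X_t+r\gamma(t,X_t)|
&=\Bigl|\psi_s-\psi_t+\int_s^t\bigl(\gamma(t,X_t)-\gamma(u,X_u)\bigr)\,dL_u\Bigr|\\
&\leq\omega+Kr(h+\omega+\delta)\leq h+2\omega+\rho r/6 .
\end{align*}
Moreover $d(t,X_s)\leq g_s+\ell(h)$. Lemma \ref{cone} with $x=X_t$ and $y=X_s$,
together with \eqref{good}, now gives \eqref{step}.

It follows that, for all such $s$ and $t$,
\begin{equation}\label{push}
L_t-L_s<\delta .
\end{equation}
Otherwise, replace $t$ by the first time at which $L$ reaches $L_s+\delta$. Then
$X_t\notin\Omega_t$ by \eqref{increase}, and \eqref{step} gives
$\rho\delta/3\leq3\eta/2\leq\rho\delta/4$, which is false.

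Suppose now that $g_\tau=\eta$. By \eqref{push} we may apply \eqref{step} with
$t=\tau$, and we find that $g_s\geq\eta/2$ for all $s\in[(\tau-h)\vee0,\tau]$.
As $g_0=0$, this forces $\tau>h$. But then \eqref{pen} gives
$L_\tau-L_{\tau-h}\geq h\eta/(2\eps)\geq\delta$, contrary to \eqref{push}. Hence
$\tau=T$ and $g<\eta$ on $[0,T]$. Summing \eqref{push} over at most $1+T/h$
intervals gives the bound on $L_T$.
\end{proof}

\begin{lemma}\label{tight}
As $\eps\to0$, $\sup_{t\leq T}d(t,X^\eps_t)\to0$ in probability. Moreover,
\[
\lim_{N\to\infty}\ \limsup_{\eps\to0}\ \PP(L^\eps_T\geq N)=0 .
\]
\end{lemma}

\begin{proof}
For $h\leq1$, divide $[0,T]$ at the multiples of $h$. Since $b$ and $\sigma$ are
bounded, the Burkholder--Davis--Gundy inequality shows that the oscillation of
$\psi^\eps$ on each piece has fourth moment at most $Ch^2$. Two times at
distance at most $h$ lie in the same piece or in adjacent pieces, so
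\[
\E\bigl[\omega_\eps(h)^4\bigr]\leq C(1+T/h)h^2\leq Ch\qquad\text{for all }\eps>0 .
\]
Given $\eta\in(0,\rho\delta/6]$ and $\kappa>0$, we can therefore use \eqref{time}
to choose $h$ such that \eqref{good} has probability at least $1-\kappa$ for
every $\eps$. Both assertions now follow from Lemma \ref{pathwise}.
\end{proof}

\section{Uniqueness and existence for the reflected SDE}\label{SDE}

Let $(X,L)$ and $(X',L')$ be two admissible pairs, and set
\begin{gather*}
U_t=\sup_{s\leq t}\bigl(|X_s-X'_s|+|L_s-L'_s|\bigr),\qquad A_t=t+L_t+L'_t,\\
H_t=\sup_{s\leq t}\bigl(d(s,X_s)\vee d(s,X'_s)\bigr).
\end{gather*}
These processes are continuous, adapted and nondecreasing, and they start at
zero. The following estimate yields both parts of Theorem \ref{main}.

\begin{lemma}\label{stability}
For all $N\geq1$ and $\eta,\theta\in(0,\delta]$,
\[
\PP(U_T\geq\theta)\leq\PP(A_T\geq N)+\PP(H_T\geq\eta)
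+Ce^{CN^2}\,\frac{\eta^2}{\theta^2}.
\]
\end{lemma}

\begin{proof}
Let $\tau=T\wedge\inf\{t:U_t\geq\delta\text{ or }H_t\geq\eta\}$, so that
$U\leq\delta$ and $H\leq\eta$ on $[0,\tau]$. Put
\[
G_t=\gamma(t,X_t),\qquad G'_t=\gamma(t,X'_t),\qquad R=L-L',\qquad Z=X-X'-RG .
\]

\emph{Step 1: $Z$ controls $U$.} Fix $t\leq\tau$, let $r=\max_{[0,t]}|R|$, and
let $s$ be the first time at which $|R_s|=r$. Suppose that $R_s=r>0$. Then
$L_s-L_u\geq R_s-R_u>0$ for all $u<s$, so $X_s\notin\Omega_s$ by
\eqref{increase}. Lemma \ref{cone} with $x=X_s$ and $y=X'_s$ gives
\[
\rho r/2\leq\eta+|X'_s-X_s+rG_s|=\eta+|Z_s| .
\]
If instead $R_s=-r<0$, then in the same way $X'_s\notin\Omega_s$. Since
$|G_s-G'_s|\leq K\delta=\rho/6$, Lemma \ref{cone} with $x=X'_s$ and $y=X_s$ gives
\[
\rho r/2\leq\eta+|X_s-X'_s+rG'_s|\leq\eta+|Z_s|+\rho r/6 .
\]
In all cases $\rho r/3\leq\eta+|Z_s|$. As $|X-X'|\leq|Z|+|R|$, we conclude that
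\begin{equation}\label{UZ}
U_t\leq\frac7\rho\Bigl(\eta+\sup_{u\leq t}|Z_u|\Bigr)\qquad\text{for }t\leq\tau .
\end{equation}

\emph{Step 2: the equation for $Z$.} By It\^o's formula,
\[
dG=\Bigl(D_t\gamma+(D_x\gamma)b
+\frac12\sum_{i,j}(\sigma\sigma^{\top})_{ij}D_{x_i}D_{x_j}\gamma\Bigr)dt
+(D_x\gamma)\gamma\,dL+(D_x\gamma)\sigma\,dW .
\]
The coefficients are evaluated at $(t,X_t)$, and all of them are bounded. Since
$R$ is continuous and of finite variation, $d(RG)=G\,dL-G\,dL'+R\,dG$.
Subtracting this from the equation for $X-X'$, we obtain
\begin{align*}
dZ_t={}&\bigl(b(t,X_t)-b(t,X'_t)\bigr)\,dt
+\bigl(\sigma(t,X_t)-\sigma(t,X'_t)\bigr)\,dW_t\\
&+(G_t-G'_t)\,dL'_t-R_t\,dG_t .
\end{align*}
The three differences on the right, and also $R_t$, are bounded in norm by
$CU_t$. Therefore
\begin{equation}\label{ZVM}
Z_t=V_t+\int_0^t\Sigma_s\,dW_s,\qquad\text{where}\quad
|V_t|\leq C\int_0^tU_s\,dA_s,\quad|\Sigma_t|\leq CU_t .
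\end{equation}

\emph{Step 3: Gronwall's inequality.} For $0\leq a\leq N$, define
\[
\tau_a=\tau\wedge\inf\{t:A_t\geq a\},\qquad
f(a)=\E\bigl[U_{\tau_a}^2\bigr]\leq\delta^2 .
\]
In \eqref{ZVM}, apply the Cauchy--Schwarz inequality to $V$, using
$A_{\tau_a}\leq N$, and Doob's inequality to the stochastic integral, using
$dt\leq dA_t$. Together with \eqref{UZ}, this gives
\[
f(a)\leq C\eta^2+CN\,\E\int_0^{\tau_a}U_t^2\,dA_t
\leq C\eta^2+CN\int_0^af(c)\,dc .
\]
The second inequality comes from the substitution $c=A_t$: the process $A$ is
continuous and strictly increasing, so $\tau_{A_t}=t$ for $t\leq\tau$, and
$A_{\tau_a}\leq a$. By Gronwall's inequality, $f(N)\leq Ce^{CN^2}\eta^2$.

Finally, suppose that $U_T\geq\theta$, $A_T<N$ and $H_T<\eta$. Then
$\tau_N=\tau$, and either $\tau=T$ or $U_\tau=\delta$. In both cases
$U_{\tau_N}\geq\theta$. By Chebyshev's inequality, this has probability at most
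$f(N)/\theta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Uniqueness.} For two strong solutions we have $H_T=0$ and $A_T<\infty$
almost surely. In Lemma \ref{stability}, let $\eta\to0$ and then $N\to\infty$.
This gives $\PP(U_T\geq\theta)=0$ for every $\theta\in(0,\delta]$, so $U_T=0$
almost surely.

\emph{Existence.} Apply Lemma \ref{stability} to $(X^\eps,L^\eps)$ and
$(X^{\eps'},L^{\eps'})$. Let first $\eps,\eps'\to0$, then $\eta\to0$, and then
$N\to\infty$. By Lemma \ref{tight} the right-hand side tends to zero. Thus
$(X^\eps,L^\eps)$ is Cauchy for uniform convergence in probability. Along some
sequence $\eps\to0$, to which we now restrict ourselves, it converges almost
surely, uniformly on $[0,T]$, to a continuous adapted pair $(X,L)$. The process
$L$ is nondecreasing with $L_0=0$, and $d(t,X_t)\equiv0$ by Lemma \ref{tight}.
It remains to check \eqref{adm1} and \eqref{adm2}.

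Fix $t$. The first two integrals in \eqref{adm1} converge in $L^2(\PP)$, by
bounded convergence and the It\^o isometry. For the third,
\begin{multline*}
\Bigl|\int_0^t\gamma(s,X^\eps_s)\,dL^\eps_s-\int_0^t\gamma(s,X_s)\,dL_s\Bigr|\\
\leq KL^\eps_T\sup_{s\leq T}|X^\eps_s-X_s|
+\Bigl|\int_0^t\gamma(s,X_s)\,d(L^\eps-L)_s\Bigr| .
\end{multline*}
This tends to zero almost surely, because $s\mapsto\gamma(s,X_s)$ is continuous
and $dL^\eps\to dL$ weakly on $[0,t]$. Hence \eqref{adm1} holds for each $t$,
and by continuity for all $t$ simultaneously.

Now fix a path along which the convergence is uniform, and a time $t$ with
$X_t\in\Omega_t$. Since $\Omega'$ is open, there is an interval $J$, open in
$[0,T]$ and containing $t$, such that $X^\eps_s\in\Omega_s$ for all $s\in J$ and
all small $\eps$. By \eqref{pen}, these $L^\eps$ are constant on $J$, and hence
so is $L$. This proves \eqref{adm2}. Thus $(X,L)$ is admissible with
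$d(t,X_t)\equiv0$, so $X$ is a strong solution.
\end{proof}

\end{document}
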